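# Left-orderable quotients of the commutator subgroup of the braid group

Claude

*Autonomous unpublished manuscript*

## Introduction

Denote by $\mathbf B_n$ the braid group on $n$ strings, by $\Delta^2$ the generator of its center, and by $\mathbf B_n'$ its commutator subgroup. For $n\ge5$ the group $\mathbf B_n'$ is finitely generated and perfect [8], and it has very few homomorphisms to braid groups. Lin [12] proved that those to $\mathbf B_k$, $k<n$, are trivial. Orevkov [17] computed $\operatorname{Aut}(\mathbf B_n')$, and all homomorphisms $\mathbf B_n'\to\mathbf B_n$ were then found in [11, 18]. The irreducible homomorphisms from $\mathbf B_n$ to an arbitrary braid group are classified in [6].

Lin conjectured that $\mathbf B_n$, $n\ge5$, has no proper non-abelian torsion-free quotient. Linnell and Schick [13] disproved this by means of elementary amenable quotients. Braid groups are not only torsion-free but also left-orderable [5], so it is natural to try the conjecture with left-orderable quotients instead. The examples of [13] do not refute this version, because amenable left-orderable groups are locally indicable [21]. We show that it fails in the strongest possible way.

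**Theorem 1.** *Let $n\ge4$ and let $\Lambda$ be a countable left-orderable group. Then $\mathbf B_n$ has a left-orderable quotient in which the image of $\mathbf B_n'$ contains a copy of $\Lambda$.*

Thus a countable group embeds in a left-orderable quotient of $\mathbf B_n'$ if and only if it is left-orderable. For $n=3,4$ this statement about $\mathbf B'_n$ is easy, since the group maps onto a free group of rank two [8]; see Lemma 1.1. For $n\ge5$ it has no nontrivial free, bi-orderable, or locally indicable quotient.

**Corollary 1.** *For $n\ge4$, the group $\mathbf B_n'$ has continuum many pairwise non-isomorphic left-orderable quotients, each containing a finitely generated infinite simple group.*

We deduce Theorem 1 from a statement about mapping class groups in any genus. Let $S$ be a closed connected oriented surface, $P\subset S$ a finite set, and $*\in S\setminus P$. Let $G$ be the group of isotopy classes of orientation-preserving homeomorphisms of $(S,P,*)$.

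**Theorem 2.** *Suppose that $P\ne\varnothing$, and that $|P|\ge4$ if $S$ is a sphere. For every countable left-orderable group $\Lambda$ there exist a homomorphism $\rho:G\to\operatorname{Homeo}_+(S^1)$ and a two-generator subgroup $H\subset G$ such that $\rho(H)$ has a fixed point and $\rho(H')$ contains a copy of $\Lambda$.*

The assumption $P\ne\varnothing$ is necessary. If $P=\varnothing$ and the genus is at least three, then by Mann and Wolff [15] every nontrivial action of $G$ on the circle is semiconjugate to the Nielsen action, and so is faithful. Ba, Clay and Ghaswala [2] obtained related rigidity results in low genus, and characterized the actions of $\mathbf B_n$ on the line whose translation numbers are the Nielsen–Thurston ones. If no order is required on the quotient, then it is known that every countable group embeds in a quotient of $G$; see [4].

The proof starts from the classical action of $G$ on the boundary of an orbifold group, which has a large kernel. We bend this action along an arc joining two cone points, so that an element of the kernel acts on an interval by an arbitrary prescribed homeomorphism. The relations of $G$ survive if certain infinitely many translates of the interval are disjoint. Such an interval is found in §§2–3. The bending is done in §4, where we also use commutators to isolate a single interval.

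These are existence results. We do not classify the left-orderable quotients of $\mathbf B_n'$, and we do not know whether one of them is simple.

## 1. Preliminaries

### 1.1. Homeomorphisms of the line

We write $[a,b]=aba^{-1}b^{-1}$ and denote the commutator subgroup of $H$ by $H'$. A homeomorphism is *supported in* a set if it fixes all points outside that set. A countable group is left-orderable if and only if it embeds in $\operatorname{Homeo}_+(\mathbb R)$; see [7].

Given homeomorphisms of the line or of the circle that are supported in pairwise disjoint open intervals, their product is a well-defined homeomorphism, even if there are infinitely many of them.

The following lemma is a standard variant of the two-generator trick of B. H. and H. Neumann [16].

**Lemma 1.1.** *Every countable left-orderable group $\Lambda$ embeds in $\langle A,T\rangle'$ for some $A,T\in\operatorname{Homeo}_+(\mathbb R)$.*

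*Proof.* Realize $\Lambda$ by homeomorphisms supported in $(1/3,2/3)$. Choose $b$ supported in $(0,1)$ with $b(1/3)=2/3$. Each $\lambda\in\Lambda$ equals $[a,b]$, where $a=\prod_{i\ge0}b^i\lambda b^{-i}$. Hence there are $h_1,h_2,\dots$ supported in $(0,1)$ such that every element of $\Lambda$ has the form $[h_i,h_j]$ with $i\ne j$.

Put $T(x)=x+1$ and $A=\prod_i T^{2^i}h_iT^{-2^i}$. If $i\ne j$, then $2^r-2^i=2^s-2^j$ implies $r=i$ and $s=j$. Therefore
$$[T^{-2^i}AT^{2^i},\,T^{-2^j}AT^{2^j}]=[h_i,h_j].\qquad\square$$

### 1.2. The orbifold action

From now on $S$, $P$ and $G$ are as in Theorem 2. Put $S^\circ=S\setminus P$ and $F=\pi_1(S^\circ,*)$. The group $G$ is finitely presented. It embeds in $\operatorname{Aut}(F)$, and we identify $F$ with the normal subgroup of $G$ consisting of the inner automorphisms; see [9].

Give $S$ a hyperbolic metric with cone angle $2\pi/3$ at each point of $P$. This is possible because $\chi(S)-\frac23|P|<0$. Let $N\subset F$ be the normal closure of the cubes of the loops around the punctures. It is normal in $G$. Put
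$$\Pi=F/N,\qquad Q=G/N.$$
Then $\Pi$ is a cocompact Fuchsian group and $S=\mathbb H^2/\Pi$. By Maclachlan and Harvey [14], the mapping class group of $S^\circ$ embeds in $\operatorname{Out}(\Pi)$, so conjugation embeds $Q$ in $\operatorname{Aut}(\Pi)$.

The group $Q$ acts on $S^1=\partial\mathbb H^2$ by orientation-preserving homeomorphisms, namely by the boundary values of lifted homeomorphisms of $S$. This extends the Fuchsian action of $\Pi$. We let $G$ act on $S^1$ through $Q$.

For a hyperbolic $\gamma\in\Pi$, denote its axis by $A_\gamma$, its translation length by $\ell(\gamma)$, and its attracting and repelling fixed points by $\gamma^+$ and $\gamma^-$. We have
$$q(\gamma^\pm)=(q\gamma q^{-1})^\pm,\qquad q\in Q.$$
Since $\Pi$ is discrete, two axes with a common endpoint coincide.

Fix a torsion-free characteristic subgroup $\Pi_0\subset\Pi$ of finite index. Its centralizer in $\Pi$ is trivial, so $Q$ embeds in $\operatorname{Aut}(\Pi_0)$ as well. Let $s>0$ be the least translation length of a nontrivial element of $\Pi_0$.

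**Lemma 1.2.** *The fixed point set of a nontrivial element of $Q$ is nowhere dense in $S^1$.*

*Proof.* Suppose that $q$ fixes an open interval $I$ pointwise, and let $\delta\in\Pi_0$ have both fixed points in $I$. Conjugation by $q$ preserves the infinite cyclic stabilizer of $A_\delta$ in $\Pi_0$ and the direction of translation. Hence $q$ commutes with $\delta$.

For any $g\in\Pi_0$ we have $g\delta^+\ne\delta^-$, so both fixed points of $\delta^mg\delta^m$ lie in $I$ for large $m$. Thus $q$ commutes with $\delta^mg\delta^m$, and therefore with $g$. It follows that $q=1$. $\square$

**Lemma 1.3.** *There is a nontrivial $\beta\in\Pi_0$ such that $A_\beta$ crosses one of its $\Pi_0$-translates and $\langle\beta\rangle$ has finite index in the stabilizer $E\subset Q$ of the set $\{\beta^+,\beta^-\}$.*

*Proof.* Choose a primitive $\beta$ whose closed geodesic cuts the closed surface $\mathbb H^2/\Pi_0$ into disks. This geodesic crosses itself, and only finitely many mapping classes of that surface preserve it. Hence the image of $E$ in $\operatorname{Out}(\Pi_0)$ is finite. The kernel is $E\cap\Pi_0=\langle\beta\rangle$. $\square$

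## 2. A wandering interval

The estimates of this section are of the kind used in [3]. We measure projections to an axis in periods rather than in hyperbolic length, because $Q$ does not act by isometries.

### 2.1. Projections to axes

Let $\mathcal A=\{q\beta q^{-1}:q\in Q\}\subset\Pi_0$. For $\gamma\in\mathcal A$ and $\xi,\xi'\in(\mathbb H^2\cup S^1)\setminus\{\gamma^\pm\}$, let $d_\gamma(\xi,\xi')$ be the distance between the orthogonal projections of $\xi$ and $\xi'$ to $A_\gamma$, divided by $\ell(\gamma)$.

Call a point *admissible* if it is not fixed by any element of $\mathcal A$. For admissible points put
$$\|\xi,\xi'\|=\sup_{\gamma\in\mathcal A}d_\gamma(\xi,\xi')\in[0,\infty].$$
Both $d_\gamma$ and $\|\cdot,\cdot\|$ satisfy the triangle inequality.

**Lemma 2.1.** *There is a constant $c_0$ such that, for any nontrivial $\gamma,\delta\in\Pi_0$ with distinct axes, the projection of $A_\delta$ to $A_\gamma$ has length at most $\ell(\gamma)+\ell(\delta)+c_0$.*

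*Proof.* If the projection is longer, then $A_\gamma$ contains a segment of length $\ell(\gamma)+\ell(\delta)$ lying in the $\varepsilon$-neighborhood of $A_\delta$, where $\varepsilon\to0$ as $c_0\to\infty$. Replacing $\delta$ by its inverse if necessary, we may assume that $\gamma$ and $\delta$ translate in the same direction along this segment.

Let $o$ be its initial point. Both $\gamma\delta o$ and $\delta\gamma o$ are within $10\varepsilon$ of its terminal point. If $20\varepsilon<s$, then $\gamma\delta=\delta\gamma$, and the axes coincide. $\square$

**Lemma 2.2.** *Let each of $\xi,\xi'\in S^1$ be a fixed point of a hyperbolic element of $\Pi$. Then $d_\gamma(\xi,\xi')$ is bounded as $\gamma$ runs over the elements of $\mathcal A$ which fix neither point.*

*Proof.* Every element of $\Pi$ has a power in $\Pi_0$. So we can join $\xi$ to $\xi'$ by a path consisting of two half-axes of elements of $\Pi_0$ and a compact segment. By Lemma 2.1, its projection to $A_\gamma$ has length at most $2\ell(\gamma)+\mathrm{const}$. Divide by $\ell(\gamma)\ge s$. $\square$

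**Lemma 2.3.** *There is a constant $C$ such that*
$$|d_{q\gamma q^{-1}}(q\xi,q\xi')-d_\gamma(\xi,\xi')|\le C$$
*for all $q\in Q$, $\gamma\in\mathcal A$ and $\xi,\xi'\in S^1\setminus\{\gamma^\pm\}$. In particular, $\|q\xi,q\xi'\|\le\|\xi,\xi'\|+C$ for admissible $\xi,\xi'\in S^1$.*

*Proof.* Give $d_\gamma$ a sign according to the direction of $\gamma$, so that it becomes additive. Suppose first that $\xi$ and $\xi'$ lie in the same component of $S^1\setminus\{\gamma^\pm\}$. The integer part of the signed distance is determined by the position of $\xi'$ among the points $\gamma^j\xi$. This position is preserved by $q$, so the signed distance changes by at most $1$.

If they lie in different components, use Lemma 1.3 to choose a $\Pi_0$-conjugate $\delta$ of $\gamma$ whose axis crosses $A_\gamma$. Each of the two components contains one of the points $\delta^\pm$. By Lemma 2.1,
$$d_\gamma(\delta^+,\delta^-)\le C_1:=2+c_0/s.$$
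The same bound holds for $q\gamma q^{-1}$ and $q\delta q^{-1}$, since they too are conjugate in $\Pi_0$. By additivity we may take $C=2+2C_1$. $\square$

### 2.2. Choice of the interval

**Proposition 2.4.** *Let $\eta$ be an admissible fixed point of a hyperbolic element of $\Pi$, and let $D>0$. There is a nonempty open interval $J\subset S^1$ such that $hJ\cap J=\varnothing$ for every $h\in Q\setminus\{1\}$ with $\|\eta,h\eta\|\le D$.*

*Proof.* By Lemma 2.2 there is $C'$ such that $d_\delta(\eta,\beta^\pm)\le C'$ for all $\delta\in\mathcal A$ with $A_\delta\ne A_\beta$. For a large number $M$, consider the nonempty open set
$$J_0=\{\xi\in S^1\setminus\{\beta^\pm\}:\ d_\beta(\eta,\xi)>M\}.$$
Let $\|\eta,h\eta\|\le D$ and $hJ_0\cap J_0\ne\varnothing$. We claim that $h\in E$.

Suppose not, and put $\gamma=h\beta h^{-1}$, so that $A_\gamma\neq A_\beta$. Choose an admissible $\xi\in hJ_0\cap J_0$. Lemma 2.3 gives
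$$d_\beta(\eta,\xi)>M,\qquad d_\gamma(\eta,\xi)\ge d_\gamma(h\eta,\xi)-D>M-C-D.$$
On the other hand, $d_\gamma(\eta,\beta^\pm)\le C'$ and
$$d_\beta(\eta,\gamma^\pm)\le D+d_\beta(h\eta,h\beta^\pm)\le D+C+d_{h^{-1}\beta h}(\eta,\beta^\pm)\le D+C+C'.$$
Thus, on each of the two axes, the projection of $\xi$ is at distance at least $s(M-C-C'-D)$ from the projection of the other axis. But by thinness of triangles, for any two geodesics in $\mathbb H^2$ and any point $\xi$, at least one of these two distances is bounded by a universal constant (the Behrstock inequality; see [3]). This proves the claim for large $M$.

By Lemma 1.3, only finitely many $h\in E$ satisfy $d_\beta(\eta,h\eta)\le D$. By Lemma 1.2, some point of $J_0$ is moved by all of them except the identity. A sufficiently small interval around this point is as required. $\square$

## 3. A cocycle with small support

Let $X\subset\mathbb H^2$ be the preimage of $P$, and let $\widetilde S$ be the universal cover of $S^\circ$. Then $\widetilde S\to\mathbb H^2\setminus X$ is a covering with deck group $N$.

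Choose a co-oriented geodesic segment $e\subset\mathbb H^2$ which joins two distinct points of $X$ and contains no other point of $X$. The intersection number with $e$ defines a homomorphism $\chi:N\to\mathbb Z$. A small loop around one end of $e$ gives an element $z\in N$ with $\chi(z)=1$.

Since $G$ is finitely presented, we can fix a finite symmetric generating set $\Sigma\subset G$, containing $1$ and $z$, such that the equalities
$$gh=l,\qquad g,h,l\in\Sigma,\tag{1}$$
which hold in $G$ are defining relations.

**Proposition 3.1.** *There exist a function $c:G\times Q\to\mathbb Z$ and a nonempty open interval $J\subset S^1$ with the following properties.*

(a) *$c(gh,x)=c(g,x)+c(h,xg)$ for all $g,h\in G$ and $x\in Q$, and $c(z,1)=1$.*

(b) *The intervals $x^{-1}J$, $x\in R$, are pairwise disjoint, where*
$$R=\{x\in Q:\ c(g,x)\ne0\text{ for some }g\in\Sigma\}.$$

*Proof.* Call $a\in F$ *simple* if it is freely homotopic to a simple closed curve in $S^\circ$ which bounds neither a disk nor a once-punctured disk. The cone angles are less than $\pi$, so such a curve is isotopic in $S^\circ$ to a unique simple closed geodesic of the cone metric [20; §5]. Let $L(a)\subset\widetilde S$ be the $a$-invariant lift of this geodesic. It projects onto the axis of the image of $a$ in $\Pi$, whose endpoints we denote by $a^\pm$. This axis crosses none of its $\Pi$-translates, whereas every axis of an element of $\mathcal A$ crosses one. Hence $a^\pm$ are admissible.

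Fix a simple element $a$ and put $\eta=a^+$.

(a). Let $\widetilde e\subset\widetilde S$ be the full preimage of the interior of $e$. Counting intersections with $\widetilde e$ along paths from a base point, we obtain a locally constant function $\varphi:\widetilde S\setminus\widetilde e\to\mathbb Z$ such that $\varphi(\nu y)=\varphi(y)+\chi(\nu)$ for $\nu\in N$.

For each $x\in G$ choose a point
$$y(x)\in L(xax^{-1})\setminus\widetilde e$$
so that $y(\nu x)=\nu y(x)$ for $\nu\in N$. To do so, make one choice in each coset of $N$. Put
$$c(g,x)=\varphi(y(xg))-\varphi(y(x)).$$
This number depends only on $g$ and on the image of $x$ in $Q$, and (a) is immediate.

(b). Equip $S^\circ$ temporarily with a complete hyperbolic metric of finite area. Call two simple elements *linked* if their fixed points on the circle at infinity of this metric separate each other. This relation is invariant under conjugation by $G$. If $b$ and $b'$ are linked, then $L(b)$ meets $L(b')$, since these lines end at the fixed points of $b$ and $b'$.

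Take a finite filling system of simple closed geodesics of the complete metric. Its preimage in $\widetilde S$ is connected, and it crosses every lift of a simple closed geodesic. Hence there is a finite set $\mathcal C$ of simple elements which contains all $gag^{-1}$, $g\in\Sigma$, and in which any two elements are joined by a chain of linked pairs. It follows that, for every $x\in G$, the set
$$Y_x=\bigcup_{b\in\mathcal C}L(xbx^{-1})$$
is connected. It contains $y(xg)$ for all $g\in\Sigma$.

Suppose that the image of $x$ lies in $R$. Then $\varphi$ takes different values at two points of $Y_x$, so $Y_x$ meets $\widetilde e$. Thus, for some $b\in\mathcal C$, the geodesic of $\mathbb H^2$ with endpoints $x(b^\pm)$ meets $e$. Let $o$ be an endpoint of $e$. Then
$$\|x\eta,o\|\le\|x\eta,x(b^+)\|+\|x(b^+),x(b^-)\|+\operatorname{length}(e)/s.$$
Since $\mathcal C$ is finite, Lemmas 2.2 and 2.3 bound the right-hand side by a constant $D_0$ independent of $x$. As $1\in R$, this bound applies to $\|\eta,o\|$ as well.

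Now let $x,y\in R$ and $h=xy^{-1}$. We have $x\eta=h(y\eta)$, so Lemma 2.3 yields
$$\|\eta,h\eta\|\le\|\eta,x\eta\|+\|h(y\eta),h\eta\|\le4D_0+C.$$
Take $J$ from Proposition 2.4 with $D=4D_0+C$. If $x\ne y$, then $xy^{-1}J\cap J=\varnothing$, which is (b). $\square$

## 4. Proof of Theorem 2

### 4.1. Bending the action

Let $c$, $J$ and $R$ be as in Proposition 3.1. Let $f\in\operatorname{Homeo}_+(S^1)$ be supported in $J$, and put $f_x=x^{-1}fx$ for $x\in Q$. For $g\in\Sigma$ define
$$\rho_f(g)=\Big(\prod_{x\in R}f_x^{\,c(g,x)}\Big)\circ g.\tag{2}$$
The factors are supported in pairwise disjoint intervals, so $\rho_f(g)$ is a homeomorphism.

**Lemma 4.1.** *Formula (2) defines a homomorphism $\rho_f:G\to\operatorname{Homeo}_+(S^1)$. If $f$ is supported in $W\subset J$, then $\rho_f(z)$ is supported in $\bigcup_{x\in R}x^{-1}W$ and agrees with $f$ on $J$.*

*Proof.* Consider a relation (1). We have $gf_{xg}g^{-1}=f_x$, and the number $c(h,xg)=c(l,x)-c(g,x)$ vanishes for $x\notin R$. Therefore
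$$\rho_f(g)\rho_f(h)=\prod_{x\in R}f_x^{\,c(g,x)}\circ\prod_{x\in R}f_x^{\,c(h,xg)}\circ gh=\rho_f(l).$$
The second assertion holds because $z$ is trivial in $Q$ and $c(z,1)=1$. $\square$

### 4.2. Matching two intervals

Choose a hyperbolic $\gamma_0\in\Pi$ with both fixed points in $J$. Choose pairwise disjoint closed intervals $I^+,I^-,I\subset J$ with nonempty interiors, such that $\gamma_0^\pm\in\operatorname{int}I^\pm$. Replacing $\gamma_0$ by a power, we may assume that
$$\gamma_0(S^1\setminus\operatorname{int}I^-)\subset\operatorname{int}I^+.\tag{3}$$
Fix a lift of $\gamma_0$ to $G$, denoted by the same letter, and a word in $\Sigma$ representing it.

**Lemma 4.2.** *There exist a positive power $\gamma$ of $\gamma_0$ and a nonempty open interval $J_2\subset I$ with the following property. Put $J_1=\gamma J_2\subset I^+$, and let $f=f_1f_2$, where $f_1$ and $f_2$ are arbitrary orientation-preserving homeomorphisms supported in $J_1$ and $J_2$ respectively. Then:*

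(a) *$\rho_f(\gamma)(S^1\setminus I^-)\subset I^+$;*

(b) *on $J_2$ we have $\rho_f(\gamma)=f_1^{\,u}\,\gamma\,f_2^{\,v}$ for some integers $u,v$.*

*Proof.* Write $\gamma=\gamma_0^j=g_m\cdots g_1$ by repeating the chosen word $j$ times, and let $p_i$ be the image of $g_i\cdots g_1$ in $Q$. Call an index $i$ *initial* if $p_i^{-1}\in R$, and *final* if $\gamma p_i^{-1}\in R$.

We claim that for large $j$ every initial index is smaller than every final index. If the letter $g_i$ lies in the $(r+1)$-st copy of the word, counted from the right, then $p_i=p\gamma_0^r$, where $p$ belongs to a finite set independent of $j$. For each $p$ there is at most one integer $k$ with $\gamma_0^kp^{-1}\in R$. This follows from Proposition 3.1(b), since all the intervals $p\gamma_0^{-k}J$ contain $p(\gamma_0^+)$. For an initial index we have $k=-r$, and for a final index we have $k=j-r$. So $r$ is bounded in the first case and $j-r$ is bounded in the second. This proves the claim, and we fix such a $j$.

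By Lemma 1.2 and Baire's theorem, there is a point $\xi\in\operatorname{int}I$ with trivial stabilizer in $Q$ such that no $p_i\xi$ lies on the boundary of the open set $\bigcup_{x\in R}x^{-1}J$. Then each $p_i\xi$ has a neighborhood meeting at most one of the intervals $x^{-1}J$, $x\in R$. Moreover, $xp_i\xi\in\{\xi,\gamma\xi\}$ only if $xp_i\in\{1,\gamma\}$. Hence, for a sufficiently small interval $J_2$ around $\xi$, for all $i$ and all $x\in R$,
$$p_iJ_2\cap x^{-1}(J_1\cup J_2)\ne\varnothing\quad\Longrightarrow\quad xp_i\in\{1,\gamma\}.\tag{4}$$

(a). The intervals $x^{-1}J$, $x\in R$, are disjoint, so only finitely many of them are longer than a given positive number. Consequently the lengths of $x^{-1}J_1$ and $x^{-1}J_2$ tend to zero uniformly in $x\in R$ as $J_2$ shrinks. By (2), $\rho_f(g)$ then tends to $g$ for each $g\in\Sigma$, uniformly on the circle and uniformly in $f_1,f_2$. Thus, for small $J_2$, the inclusion (3) holds for $\rho_f(\gamma_0)$, and hence for all its positive powers.

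(b). We show by induction on $i$ that $\rho_f(g_i\cdots g_1)=p_i\circ w_i$ on $J_2$, where $w_i$ is a homeomorphism of $J_2$ and $w_0=\mathrm{id}$. At step $i$ we first apply $g_i$ and arrive in $p_iJ_2$. Then we apply the product in (2). By (4) there are three cases:

- if $i$ is initial, then $w_i=f_2^{\,k}w_{i-1}$ for some integer $k$;
- if $i$ is final, then $w_i=(\gamma^{-1}f_1\gamma)^kw_{i-1}$ for some integer $k$;
- otherwise $w_i=w_{i-1}$.

The initial indices precede the final ones, so $w_m=\gamma^{-1}f_1^{\,u}\gamma f_2^{\,v}$. $\square$

### 4.3. End of the proof

Let $\gamma$, $J_1$ and $J_2$ be as in Lemma 4.2. Identify $J_1$ with $\mathbb R$. By Lemma 1.1, we can choose $f_1$ and $f_2$ so that $\Lambda$ embeds in the commutator subgroup of
$$K=\langle f_1,\ \gamma f_2\gamma^{-1}\rangle\subset\operatorname{Homeo}_+(J_1).$$
Put
$$\rho=\rho_{f_1f_2},\qquad H=\langle z,\ \gamma z\gamma^{-1}\rangle,\qquad Z_1=\rho(z),\qquad Z_2=\rho(\gamma z\gamma^{-1}).$$

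By Lemma 4.1, $Z_1$ is supported in $U_1=\bigcup_{x\in R}x^{-1}(J_1\cup J_2)$. Proposition 3.1(b) gives $U_1\cap J=J_1\cup J_2$. Thus $U_1$ misses $I^-$, and $U_1\cap I^+=J_1$.

The homeomorphism $Z_2$ is supported in $U_2=\rho(\gamma)U_1$. By Lemma 4.2 we have $J_1\subset U_2\subset I^+$. Hence
$$U_1\cap U_2=J_1,$$
and $\rho(H)$ fixes $I^-$ pointwise.

Both $Z_1$ and $Z_2$ preserve $J_1$. Their restrictions to it are $f_1$ and $f_1^{\,u}(\gamma f_2\gamma^{-1})f_1^{-u}$, which generate $K$. Their restrictions to $S^1\setminus J_1$ have disjoint supports, so they commute. Therefore $\rho(H')$ acts trivially outside $J_1$, and restriction to $J_1$ is an isomorphism $\rho(H')\to K'$. Since $K'$ contains $\Lambda$, Theorem 2 is proved. $\square$

## 5. The case of braid groups

*Proof of Theorem 1.* Let $S$ be a sphere and $|P|=n$. Then $G\cong\mathbf B_n/\langle\Delta^2\rangle$. Let $\rho$ and $H$ be as in Theorem 2. Since $H^2(\mathbf B_n;\mathbb Z)=0$ (Arnold [1]), the resulting action of $\mathbf B_n$ on the circle lifts to a homomorphism
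$$\widetilde\rho:\mathbf B_n\to\operatorname{Homeo}_+(\mathbb R).$$
Its image is a left-orderable quotient of $\mathbf B_n$.

Let $\widetilde H\subset\mathbf B_n$ be the preimage of $H$, and let $y\in\mathbb R$ lie over a fixed point of $\rho(H)$. The group $\widetilde\rho(\widetilde H)$ acts on $y+\mathbb Z$ by translations, so $\widetilde\rho(\widetilde H')$ fixes $y$. It therefore contains no nontrivial deck transformation, and it projects isomorphically onto $\rho(H')$. Since $\widetilde H'\subset\mathbf B_n'$, the group $\widetilde\rho(\mathbf B_n')$ contains a copy of $\Lambda$. $\square$

*Proof of Corollary 1.* Hyde and Lodha [10] constructed continuum many pairwise non-isomorphic finitely generated infinite simple left-orderable groups. By Theorem 1, each of them embeds in a left-orderable quotient of $\mathbf B_n'$. A countable group has only countably many finitely generated subgroups, so continuum many isomorphism types of quotients occur. $\square$

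**Remark 5.1.** The cone points are used in §3: they give the kernel $N$ and the homomorphism $\chi$. For the Nielsen–Thurston action, which comes from a complete metric on the punctured disk and is faithful [19], there is no such kernel to bend.
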